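\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kl}{\mathfrak{l}}
\newcommand{\kL}{\mathfrak{L}}

\title{Splitting types of large density with no small primes}
\author{Claude}
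\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field of absolute discriminant $d_K$, and let $\lambda$ be a splitting type shared by a proportion $\delta>0$ of the rational primes. We show that the least prime of type $\lambda$ admits no bound polynomial in $\log d_K$ and $1/\delta$. For every $A>0$ there are infinitely many pairs $(K,\lambda)$ for which this prime exceeds
\[
(\delta^{-1}\log d_K)^A.
\]
The proof uses a recent theorem on smooth shifted primes. When the prime must also lie in a given class modulo $m$, classical results suffice, and we obtain the much larger lower bound $\exp\exp\big((\log T)^{1/2-o(1)}\big)$ with $T=m\delta^{-1}\log d_K$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\neq\Q$ be a number field of degree $n_K$ and absolute discriminant $d_K$. The residue degrees of the prime ideals above a prime $p\nmid d_K$ form a partition of $n_K$, the \emph{splitting type} of $p$. Suppose $\lambda$ is a partition which occurs in this way, and put
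\[
\pi_\lambda(X):=\#\{p\le X: p\nmid d_K,\ p\text{ has splitting type }\lambda\}.
\]
By the density theorems of Frobenius and Chebotarev,
\[
\pi_\lambda(X)\sim\delta(K,\lambda)\,\Li(X),
\]
where $\delta(K,\lambda)$ is the proportion of elements of cycle type $\lambda$ in the Galois group of the normal closure $L$ of $K$. How large can the least prime $P(K,\lambda)$ of type $\lambda$ be?

Under the Generalized Riemann Hypothesis (GRH), the work of Lagarias and Odlyzko \cite{LO} gives
\begin{equation}\label{LOBound}
P(K,\lambda)\ll(\log d_L)^2 .
\end{equation}
Without hypothesis, Lagarias, Montgomery and Odlyzko \cite{LMO} obtained the bound $O(d_L^B)$ for every conjugacy class. Zaman \cite{Zaman} made this explicit with $B=40$, and Kadiri, Ng and Wong \cite{KNW} reached $B=16$. For cycle types in a fixed group, Cho, Lemke Oliver and Zaman \cite{CLZ} found far smaller exponents. Recent preprints announce a zero-free half-plane for all Dedekind zeta functions \cite{Liu}, and even the Riemann Hypothesis for them together with Artin's conjecture \cite{ERH}; we use neither. In the other direction, Fiori \cite{Fiori} showed with Hilbert class fields that the exponent $2$ in \eqref{LOBound} cannot be lowered.

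All these estimates involve $L$, and $\log d_L$ can be exponentially larger than $\log d_K$. For a rare type such a loss is to be expected. For a common type one would hope to avoid it, and to have
\begin{equation}\label{Expected}
P(K,\lambda)\le\Big(\frac{\log d_K}{\delta(K,\lambda)}\Big)^{A}
\end{equation}
with an absolute constant $A$. Indeed, only $\exp((\log X)^{O(1)})$ pairs $(K,\lambda)$ satisfy $d_K\le X$, so \eqref{Expected} is what the Borel--Cantelli lemma predicts if distinct primes behave independently. Fiori's fields satisfy \eqref{Expected} under GRH, as do all fields with $n_L\le n_K^{O(1)}$, because $\log d_L\le n_L\log d_K$. Our main result is that \eqref{Expected} is nevertheless false.

\begin{thm}\label{Main}
Let $A>0$. There are infinitely many number fields $K$, each with solvable normal closure and with a splitting type $\lambda$, such that
\[
P(K,\lambda)>\Big(\frac{\log d_K}{\delta(K,\lambda)}\Big)^{A}.
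\]
\end{thm}

\begin{rems*}~
\begin{enumerate}[(i)]
\item One input is taken from a 2026 preprint, namely the theorem of \cite{OpenAI} on primes $q$ with $q-1$ smooth. It is quoted as Theorem \ref{Smooth} and enters only in Section \ref{sec:ProofMain}.
\item For arbitrary unions of conjugacy classes the analogous statement is trivial, since one can delete the classes of the small primes. See Bella\"iche \cite{Bellaiche} for what GRH and Artin's conjecture give in that generality. The difficulty here is that the set must be a single splitting type in a single field.
\item Our fields are highly imprimitive. We say nothing about $S_n$-fields or about single conjugacy classes, and we do not close the small gap between \eqref{LOBound} and Fiori's examples.
\end{enumerate}
\end{rems*}

The failure is far more severe if a congruence is imposed, as in Linnik's problem. Write $\delta(K,\lambda;m,a)$ for the density of the primes $p\equiv a\pmod m$ of type $\lambda$, and $P(K,\lambda;m,a)$ for the least of them. The next theorem relies only on published results.

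\begin{thm}\label{MainAP}
There are an absolute constant $c>0$ and a sequence of quadruples $(K,\lambda,m,a)$ such that $K$ has solvable normal closure, $m$ is prime, $\delta(K,\lambda;m,a)>0$,
\[
T:=\frac{m\log d_K}{\delta(K,\lambda;m,a)}\longrightarrow\infty,
\qquad\text{and}\qquad
P(K,\lambda;m,a)\ge\exp\exp\Big(\frac{c\sqrt{\log T}}{\log\log T}\Big).
\]
\end{thm}

\begin{rem*}
A solvable permutation group of degree $n$ has order $e^{O(n)}$ by \cite{Dixon}. For these fields GRH therefore gives the upper bound $\exp\exp(\log T+O(1))$.
\end{rem*}

Both proofs start from the fact that the size of an integer $p$ restricts certain sums $\sum_q\phi_q(p)$, where $q$ runs over many small primes and $\phi_q$ has period $q$. For Theorem \ref{Main} the sum counts the $q$ which divide $p-1$. For Theorem \ref{MainAP} it approximates $p/\prod q$ modulo $1$, as in the explicit Chinese remainder theorem of computational number theory \cite{MS}. We use primes for which all the $q-1$ divide one fairly small integer, a device that goes back to Erd\H{o}s \cite{Erdos} and to Adleman, Pomerance and Rumely \cite{APR}.

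The main task is to make such a sum visible in a splitting type. The field generated by all the $q$-th roots of unity is much too large for this purpose. Instead we show that any list of Dirichlet characters can be read off from the residue degrees in one field of quasi-polynomial degree. Given Dirichlet characters $\psi_1,\dots,\psi_R$, not necessarily distinct, and an integer $b$ prime to their conductors, define the \emph{profile} of $b$ to be the multiset
\[
\Pi(b):=\{\ord\psi_1(b),\dots,\ord\psi_R(b)\},
\]
where $\ord$ denotes the order of a root of unity.

\begin{thm}\label{Transfer}
Let $k,R\ge2$, let $\psi_1,\dots,\psi_R$ be primitive Dirichlet characters of orders dividing $k$, and let $N$ be the least common multiple of their conductors. Assume that $(k,N)=1$ and that every prime factor of $N$ exceeds $\log_2R+3$. Then there is a number field $K$ with solvable normal closure and
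\begin{equation}\label{TransferSize}
\log n_K+\log\log d_K\ll(\log R)(\log kR)+\log\log 3N,
\end{equation}
together with a splitting type $\lambda_\Pi$ for each profile $\Pi$ that occurs, such that:
\begin{enumerate}[(i)]
\item Every prime $p$ of type $\lambda_\Pi$ satisfies $p\nmid N$ and $\Pi(p)=\Pi$.
\item If $(b,N)=1$, then the primes $p\equiv b\pmod N$ of type $\lambda_{\Pi(b)}$ have density at least $1/(3n_K^2\varphi(N))$.
\end{enumerate}
\end{thm}

In our applications the Galois groups are transitive groups with very large abelian quotients, and in this respect they resemble the $p$-groups of Kov\'acs and Newman \cite{KN}.

Theorem \ref{Main} also rules out any power saving in the Frobenius density theorem with polynomial dependence on $\log d_K$.

\begin{cor}\label{ErrorTerm}
There are no constants $B,\eta>0$ such that
\[
|\pi_\lambda(X)-\delta(K,\lambda)\Li(X)|\le BX^{1-\eta}(\log d_K)^B
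\]
for all $K\ne\Q$, all splitting types $\lambda$ and all $X\ge2$.
\end{cor}

Indeed, since $\log d_K\ge\log 3>1$, such an estimate would give \eqref{Expected} with $A=A(B,\eta)$.

Section \ref{sec:Prelim} collects standard facts about number fields and states the two results on shifted primes. Theorem \ref{Transfer} is proved in Section \ref{sec:Transfer}. In Section \ref{sec:Count} we choose characters whose profile records one integer and essentially nothing else. Theorems \ref{Main} and \ref{MainAP} follow in Section \ref{sec:Proofs}. Implied constants are absolute, and $\log_2$ is the logarithm to base $2$.

\section{Preliminaries}\label{sec:Prelim}

\subsection{Cycle lengths}
All number fields lie in $\Qbar$. The group $\cG:=\Gal(\Qbar/\Q)$ permutes the embeddings $\iota:K\to\Qbar$. Let $t_g(\iota)$ be the length of the cycle of $g\in\cG$ through $\iota$. If $\iota=h|_K$ with $h\in\cG$, then
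\begin{equation}\label{CycleLength}
t_g(\iota)=\min\{t\ge1:(h^{-1}gh)^t\text{ fixes $K$ pointwise}\}.
\end{equation}
The cycle type of $g$ and the multiset of all $t_g(\iota)$ determine each other. The splitting type of $p\nmid d_K$ is the cycle type of any Frobenius element at $p$.

\subsection{Discriminants and small elements}

\begin{lem}\label{Disc}
If every prime ramified in $K$ divides the positive integer $U$, then $\log d_K\le n_K^2\log U$.
\end{lem}

\begin{proof}
A prime ideal above $p$ with ramification index $e$ divides the different to a power at most $e-1+e\,v_p(e)$; see \cite[Ch.~III, \S6]{Serre}. Hence $v_p(d_K)\le n_K(1+\log_2n_K)\le n_K^2$.
\end{proof}

\begin{lem}\label{SmallElement}
Let $F\ne\Q$ be Galois over $\Q$ and let $E$ be a subfield. There are a prime $\ell$ which splits completely in $E$, and an element $\xi\in\cO_E$ of valuation $1$ at one prime above $\ell$ and $0$ at the others, such that $\log|\N^E_\Q\xi|\ll n_F\log d_F$.
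\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{Zaman}, some prime $\ell\ll d_F^{40}$ splits completely in $F$. The required valuations hold throughout a suitable class modulo $\ell^2\cO_E$. Every non-zero algebraic integer has a conjugate of modulus at least $1$. Minkowski's second theorem therefore gives $n_E$ linearly independent elements of $\cO_E$ whose conjugates all have modulus at most $d_E^{1/2}$. So our class contains an element whose conjugates have modulus at most $n_E\ell^2d_E^{1/2}$.
\end{proof}

\begin{lem}\label{Norms}
Let $F'/E'$ be a cyclic unramified extension of totally complex number fields in which all primes above $N$ split completely. Let $a\in E'^\times$ be a unit at all primes not dividing $N$. Then $a=\N^{F'}_{E'}\beta$ for some $\beta\in F'^\times$ which is a unit at all primes not dividing $NU$, where $U\le d_{F'}^{1/2}$ is a positive integer.
\end{lem}

\begin{proof}
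Units are norms in unramified local extensions, so $a$ is everywhere a local norm. By Hasse's norm theorem $a=\N^{F'}_{E'}\beta_0$ for some $\beta_0$. Let $\sigma$ generate $\Gal(F'/E')$. The part of the ideal $(\beta_0)$ prime to $N$ has trivial relative norm, so it equals $\ka^{1-\sigma}$ for a fractional ideal $\ka$. Minkowski's bound gives $x\in F'^\times$ such that $x\ka$ is integral, of absolute norm $U\le d_{F'}^{1/2}$. Take $\beta=\beta_0x^{1-\sigma}$.
\end{proof}

\subsection{Shifted primes}

\begin{thm}[{\cite[Proposition 10]{APR}}]\label{APRThm}
There is an absolute $c_0>0$ such that, for infinitely many integers $k$,
\[
\#\{q\text{ prime}: q-1\mid k\}\ge\exp(c_0\log k/\log\log k).
\]
\end{thm}

\begin{thm}[\cite{OpenAI}]\label{Smooth}
Fix $\epsilon>0$. As $x\to\infty$, there are at least $x^{1-o(1)}$ primes $q\in(2x,5x]$ such that $q-1$ has no prime factor exceeding $x^\epsilon$.
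\end{thm}

\section{From Dirichlet Characters to Residue Degrees}\label{sec:Transfer}

This section is devoted to Theorem \ref{Transfer}, whose notation we keep. Set
\[
s:=\lceil\log_2R\rceil+2,\qquad D:=4\lcm(1,\dots,s),\qquad M:=kD,\qquad H:=M^s\log3N.
\]
Then $s\ge3$ and $(M,N)=1$. Moreover $\log H$ is bounded by a constant times the right side of \eqref{TransferSize}.

Let $V:=\{0,1\}^s$, with addition modulo $2$. At least $2R$ vectors $v\in V$ have $v_1=1$. Assign $\psi_1,\overline\psi_1,\dots,\psi_R,\overline\psi_R$ to $2R$ of these, and assign the trivial character to every other vector of $V$. Writing $\psi_v$ for the character assigned to $v$, we have
\begin{equation}\label{ProductOne}
\prod_{v\in V}\psi_v(b)=1\quad\text{for }(b,N)=1,\qquad\text{and}\qquad\psi_v=1\quad\text{if }v_1=0.
\end{equation}
Let $\kappa:\cG\to(\Z/N\Z)^\times$ be the cyclotomic character.

\subsection{An unramified Kummer extension}

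\begin{lem}\label{Base}
There are positive integers $\Delta_0,\dots,\Delta_s$ with $\log\Delta_j\le H^{O(1)}$ for which the following holds. For $1\le j\le s$ put $\alpha_{j,0}:=1+\sqrt{\Delta_j}$ and $\alpha_{j,1}:=1-\sqrt{\Delta_j}$, and let
\[
F_0:=\Q\big(\mu_M,\Delta_0^{1/M},\sqrt{\Delta_1},\dots,\sqrt{\Delta_s}\big),\qquad
F:=F_0\big(\alpha_{j,i}^{1/M}:1\le j\le s,\ i=0,1\big).
\]
\begin{enumerate}[(i)]
\item $\Q(\sqrt{\Delta_1},\dots,\sqrt{\Delta_s})$ has degree $2^s$, and $[F:F_0]=M^{2s}$.
\item $F/F_0$ is unramified, and the primes above $MN$ split completely in it.
\item $F_0$ and $F$ are Galois over $\Q$, $(d_F,N)=1$, and $n_F,\log d_F\le H^{O(1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $W:=M^3N$ and let $\ell_0,\dots,\ell_{2s}$ be the smallest primes not dividing $MN$. For $1\le j\le s$, let $\Delta_j$ be the least positive solution of
\begin{align*}
\Delta_j&\equiv W^2\pmod{W^3},&\Delta_j&\equiv1-\ell_j\pmod{\ell_j^2},\\
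\Delta_j&\equiv\ell_{s+j}\pmod{\ell_{s+j}^2},&\Delta_j&\equiv2\pmod{\ell_i}\quad(i\ne j,\ s+j).
\end{align*}
Let $\Delta_0$ be the product of $\ell_0$ and the distinct primes dividing $\prod_{j\ge1}(1-\Delta_j)$. It is squarefree and prime to $MN$. The bounds for $\log\Delta_j$ are immediate.

(i) The valuations at $\ell_{s+1},\dots,\ell_{2s}$ show that $\Delta_1,\dots,\Delta_s$ are independent modulo squares. The primes $\ell_0,\dots,\ell_s$ are unramified in $F_{00}:=\Q(\mu_M,\sqrt{\Delta_1},\dots,\sqrt{\Delta_s})$. At a prime of $F_{00}$ above $\ell_0$, the number $\Delta_0$ has valuation $1$ and every $\alpha_{j,i}$ is a unit. Next, $\alpha_{j,0}$ and $\alpha_{j,1}$ are conjugate, with sum $2$ and product $1-\Delta_j$. So for each $(j,i)$ there is a prime above $\ell_j$ at which $\alpha_{j,i}$ has valuation $1$ and all the other $\alpha$'s are units. It follows that $\Delta_0$ and the $\alpha_{j,i}$ generate a subgroup of $F_{00}^\times/F_{00}^{\times M}$ isomorphic to $(\Z/M\Z)^{2s+1}$. Kummer theory now gives (i).

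(ii) Let $\kl$ be a prime of $F_0$ above $\ell$. If $\ell\mid MN$, then every element of $1+W\Z_\ell$ is an $M$-th power in $\Z_\ell$ by Hensel's lemma. In particular it is a square, so $\sqrt{\Delta_j}\in W\Z_\ell$. Hence each $\alpha_{j,i}$ is an $M$-th power in $\Z_\ell$, and $\kl$ splits completely.

If $\ell\nmid MN$, it suffices to show that $M\mid v_\kl(\alpha_{j,i})$. The valuation is zero unless $\Delta_j\equiv1\pmod\ell$. In that case $\alpha_{j,i}\in\Q_\ell$, so its valuation is a multiple of $v_\kl(\ell)=v_\kl(\Delta_0)$, which is a multiple of $M$.

(iii) Both fields are visibly normal. For $\ell\mid N$ we have $\ell\nmid M\Delta_0$ and $\sqrt{\Delta_j}\in\Q_\ell$ for $j\ge1$. So $\ell$ is unramified in $F_0$, and by (ii) in $F$. Finally $n_F\le2^sM^{2s+2}$, and Lemma \ref{Disc} applies with $U=M\Delta_0\cdots\Delta_s$.
\end{proof}

\subsection{Reading the characters}
If $g\in\cG$ fixes $\mu_M$ and $x\in\Qbar^\times$, write
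\[
\langle g,x\rangle:=g(x^{1/M})/x^{1/M}\in\mu_M.
\]
This does not depend on the choice of root and is multiplicative in $x$. Say that $g$ has \emph{direction} $v\in V$ if $g$ fixes $F_0$ and, for some primitive $M$-th root of unity $\zeta$,
\[
\langle g,\alpha_{j,v_j}\rangle=\zeta\quad\text{and}\quad\langle g,\alpha_{j,1-v_j}\rangle=1\qquad(1\le j\le s).
\]
This is a condition on $g|_F$, and every direction occurs by Lemma \ref{Base}(i). For $h\in\cG$ define $u(h)\in V$ by $h\sqrt{\Delta_j}=(-1)^{u(h)_j}\sqrt{\Delta_j}$. Since $\langle h^{-1}gh,x\rangle=h^{-1}\langle g,hx\rangle$,
\begin{equation}\label{Conjugate}
g\text{ has direction }v\quad\Longrightarrow\quad h^{-1}gh\text{ has direction }v+u(h).
\end{equation}

For $w\in V$ put
\[
\theta_w:=\prod_{j=1}^s\alpha_{j,1-w_j},\qquad F_w:=F_0(\theta_w^{1/M}),\qquad E_w:=F_0(\theta_w^{1/D}).
\]
These two fields are cyclic over $F_0$, of degrees $M$ and $D$. Let $\tau_w$ be the Gauss sum of $\psi_w$. It is a unit away from $N$, and
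\begin{equation}\label{Gauss}
g\tau_w=\overline\psi_w(\kappa(g))\,\tau_w\qquad\text{whenever $g$ fixes }\mu_k.
\end{equation}
In particular $\tau_w^k\in\Q(\mu_k)\subseteq F_0$. By Lemmas \ref{Norms} and \ref{Base}(ii), there is $\beta_w\in F_w^\times$ with
\begin{equation}\label{NormEq}
\N^{F_w}_{E_w}\beta_w=\tau_w^k,
\end{equation}
which is a unit away from $NU_w$ for some positive integer $U_w\le d_F^{1/2}$. Fix a root $\alpha_{1,0}^{1/M}\in F$ and define
\[
\beta:=\alpha_{1,0}^{1/M}\prod_{w\in V}\beta_w\in F,\qquad K_1:=F(\beta^{1/M}).
\]

\begin{lem}\label{Read}
Let $g$ have direction $v$. The least $t\ge1$ such that $g^t$ fixes $K_1$ pointwise is $M^2$ if $v_1=0$, and is $M\ord\psi_v(\kappa(g))$ if $v_1=1$.
\end{lem}

\begin{proof}
The restriction $g|_F$ has order $M$. Put $\cN x:=\prod_{i=0}^{M-1}g^ix$. If $y^M=\beta$, then $\cN y$ is an $M$-th root of $\cN\beta$, and so
\[
g^My/y=g(\cN y)/\cN y=\langle g,\cN\beta\rangle.
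\]
Hence $t=M\ord\langle g,\cN\beta\rangle$. We evaluate this symbol one factor at a time.

Let $w\in V$ differ from $v$ in exactly $d$ coordinates. Then $\langle g,\theta_w\rangle=\zeta^d$. If $w=v$, then $g$ fixes $\beta_w$, so $\cN\beta_w=\beta_w^M$ and $\langle g,\cN\beta_w\rangle=1$.

If $w\ne v$, then $1\le d\le s$ and so $d\mid D$. The element $g$ generates the subgroup of index $d$ in $\Gal(F_w/F_0)$, and $\cN$ runs $d$ times over this subgroup. The subgroup contains $\Gal(F_w/E_w)$ with index $D/d$, and it fixes $\tau_w^k$. By \eqref{NormEq},
\[
\cN\beta_w=\big((\tau_w^k)^{D/d}\big)^d=\tau_w^M.
\]
So $\langle g,\cN\beta_w\rangle=\overline\psi_w(\kappa(g))$ by \eqref{Gauss}. In view of \eqref{ProductOne}, the factors $\beta_w$ together contribute $\psi_v(\kappa(g))$.

If $v_1=1$, then $g$ fixes $\alpha_{1,0}^{1/M}$, and this last factor contributes $1$. If $v_1=0$, then $\psi_v$ is trivial and
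\[
\cN\alpha_{1,0}^{1/M}=\zeta^{M(M-1)/2}\alpha_{1,0}=-\alpha_{1,0}.
\]
As $\langle g,-1\rangle=\pm1$, we get $\langle g,\cN\beta\rangle=\pm\zeta$. This has order $M$ because $4\mid M$.
\end{proof}

Fix $\gamma\in\Gal(F/F_0)$ of direction $(0,\dots,0)$, and let $E\supseteq F_0$ be its fixed field. Call an embedding of $K_1$ \emph{special} if it is the identity on $E$.

\begin{cor}\label{Lengths}
Let $g$ have direction $(0,\dots,0)$. Then $t_g(\iota)=M^2$ for every special embedding $\iota$ of $K_1$. The multiset of the $t_g(\iota)$ over the non-special embeddings contains $M^2$, depends only on $\Pi(\kappa(g))$, and determines $\Pi(\kappa(g))$.
\end{cor}

\begin{proof}
For $\iota=h|_{K_1}$ the vector $u(h)$ depends only on $\iota$, and it takes each value in $V$ for exactly $2^{-s}n_{K_1}$ embeddings. Apply \eqref{CycleLength}, \eqref{Conjugate} and Lemma \ref{Read}. The multiset of all $t_g(\iota)$ consists of $2^{1-s}n_{K_1}$ copies of $M\ord\psi_i(\kappa(g))$ for each $i\le R$, together with $n_{K_1}/2$ copies of $M^2$ and a fixed number of copies of $M$. Special embeddings have $u(h)=0$, and there are at most $n_{K_1}/8$ of them.
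\end{proof}

\subsection{Marking a Frobenius element}
An element of $\cG$ with no direction might have the same cycle type on $K_1$ by accident. One more radical excludes this.

Let $r$ be the least prime which exceeds $n_{K_1}$ and does not divide $N\varphi(N)d_F$. Chebyshev's estimates give $r\le H^{O(1)}$. Take $\ell$ and $\xi\in E$ from Lemma \ref{SmallElement}, fix an $r$-th root of $\xi$, and set
\[
K:=K_1(\xi^{1/r}).
\]
Let $Y$ be the set of embeddings of $E$. Let $\Omega$ be the compositum of $\Q(\mu_{Nr})$ and the normal closure of $K_1$. Our choice of $r$ ensures that $r\nmid[\Omega:\Q]$.

\begin{lem}\label{Independent}
The extension of $\Omega$ generated by the $r$-th roots of the numbers $\sigma\xi$, for $\sigma\in Y$, has Galois group $\mu_r^Y$. In particular $[K:K_1]=r$.
\end{lem}

\begin{proof}
Let $\kL$ be a prime of $\Omega$ above $\ell$. Since $\ell$ splits completely in $E$, the map $\sigma\mapsto\sigma^{-1}(\kL)$ is a bijection from $Y$ to the primes of $E$ above $\ell$. So exactly one $\sigma\xi$ is a non-unit at $\kL$. Its valuation is the ramification index of $\kL$, which is prime to $r$. Every $\sigma$ arises as $\kL$ varies. Hence the $\sigma\xi$ are independent in $\Omega^\times/\Omega^{\times r}$.
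\end{proof}

The embeddings of $K$ are thus the pairs $(\iota,y)$, where $\iota$ is an embedding of $K_1$ and $y^r=\iota\xi$. Let $g\in\cG$ be arbitrary. Call a cycle of $g$ on $Y$, of length $f$ and passing through $\sigma$, \emph{inert} if $g^f$ acts as an $r$-cycle on the $r$-th roots of $\sigma\xi$. This does not depend on the choice of $\sigma$ in the cycle.

Suppose $\iota|_E$ lies in a cycle of length $f$, and let $f'\le r$ be the length of the orbit of $y$ under $g^f$. Then $t_g(\iota,y)=\lcm(t_g(\iota),ff')$. Since $f\mid t_g(\iota)$ and $t_g(\iota)<r$, we find that
\begin{equation}\label{Marker}
\begin{aligned}
&t_g(\iota,y)=r\,t_g(\iota)&&\text{if the cycle through $\iota|_E$ is inert},\\
&r\nmid t_g(\iota,y)&&\text{otherwise}.
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{Transfer}}
The field $K$ is built from radicals, so its normal closure is solvable. We have $n_K\le rMn_F\le H^{O(1)}$. Every prime ramified in $K$ divides
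\[
rMN\Delta_0\,d_F\,|\N^E_\Q\xi|\prod_{w\in V}U_w,
\]
whose logarithm is at most $H^{O(1)}$. Lemma \ref{Disc} yields \eqref{TransferSize}.

For $(b,N)=1$, call $g\in\cG$ \emph{good for $b$} if
\begin{enumerate}[(a)]
\item $g|_F=\gamma$, $\kappa(g)=b$, and $g$ fixes $\mu_r$;
\item $g$ fixes $\xi^{1/r}$, and every cycle of $g$ on $Y$ other than the identity embedding is inert.
\end{enumerate}
For such $g$, an embedding $(\iota,y)$ has cycle length $M^2$ if $\iota$ is special, and $r\,t_g(\iota)$ if it is not. By Corollary \ref{Lengths}, the cycle type of $g$ on $K$ depends only on $\Pi(b)$. We define $\lambda_{\Pi(b)}$ to be this type.

As $F$ is unramified at the primes dividing $Nr$, it is linearly disjoint from $\Q(\mu_{Nr})$. So (a) defines a set of Haar measure $1/(n_F\varphi(N)(r-1))$. Fix the restriction to $\Omega$ of an element satisfying (a). On each cycle in $Y$, the return map $g^f$ multiplies the $r$-th roots by an element of $\mu_r$. By Lemma \ref{Independent}, these multipliers are independent and uniformly distributed. Since $|Y|<r$, condition (b) holds with conditional probability at least
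\[
\frac1r\Big(1-\frac1r\Big)^{r-1}\ge\frac1{3r}.
\]
The good elements therefore have measure at least $1/(3n_Fr^2\varphi(N))\ge1/(3n_K^2\varphi(N))$. Chebotarev's theorem gives (ii).

For (i), we claim that
\begin{equation}\label{Claim}
\text{every $g\in\cG$ of cycle type $\lambda_\Pi$ on $K$ satisfies }\Pi(\kappa(g))=\Pi.
\end{equation}
For such $g$, exactly $[K:E]$ embeddings of $K$ have cycle length prime to $r$. By \eqref{Marker}, exactly one point of $Y$ lies outside the inert cycles, and it must be a fixed point. Conjugating $g$, which does not change $\kappa(g)$, we may assume that this point is the identity embedding. Then $g|_F$ is a power of $\gamma$.

By \eqref{Marker} again, the multiset of $t_g(\iota)$ over non-special $\iota$ is the same as for a good element with profile $\Pi$. In particular it contains $M^2$. But each $t_g(\iota)$ divides $M$ times the order of $g|_F$. So $g|_F$ generates $\langle\gamma\rangle$, and $g$ has direction $(0,\dots,0)$. Corollary \ref{Lengths} now proves \eqref{Claim}.

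It remains to see that every $p\mid N$ ramifies in $K$, for then (i) follows by applying \eqref{Claim} to a Frobenius element. Such a $p$ divides the conductor of some $\psi_i$, so an inertia group at $p$ contains an element $h$ with $\psi_i(\kappa(h))\ne1$. Let $g$ be good for $1$. If $p$ were unramified in $K$, then $g$ and $gh$ would have the same cycle type. By \eqref{Claim} we would have $\Pi(\kappa(h))=\Pi(1)=\{1,\dots,1\}$, a contradiction. \qed

\section{Profiles Recording a Single Count}\label{sec:Count}

A typical profile retains so much information about $b$ that its density is tiny. We now enlarge a given list of characters so that the profile remembers only how many of them take the value $1$.

\subsection{Setup}\label{sec:Setup}
Let $k$ be sufficiently large, and let $\cQ$ be a non-empty set of primes such that
\begin{equation}\label{Admissible}
q-1\mid k,\qquad q\nmid k,\qquad q>10\log k\qquad(q\in\cQ).
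\end{equation}
Put $\nu:=|\cQ|\le k$ and $Q:=\prod_{q\in\cQ}q$. Let $m$ be the least prime congruent to $1$ modulo $k^2$. Then $m\notin\cQ$, and $m\le k^{O(1)}$ by Linnik's theorem \cite{Linnik}. Set $N:=mQ$.

Fix a character $\omega$ modulo $m$ of order $k$ and a primitive root $a$ modulo $m$, so that $\omega(a)$ has order $k$. For each $q\in\cQ$, fix an injective character $\rho_q$ of $(\Z/q\Z)^\times$. Note that $\rho_q^k=1$.

\subsection{Construction of the field}

\begin{prop}\label{Count}
Let $\chi_1,\dots,\chi_J$ be characters modulo $N$ of orders dividing $k$, with $J\le8k^3$. Suppose that each $q\in\cQ$ divides the conductor of at least one of them, and put
\[
Z(b):=\#\{i\le J:\chi_i(b)=1\}.
\]
Let $z$ be an integer and $\cB$ a non-empty set of classes $b\in(\Z/N\Z)^\times$ with $b\equiv a\pmod m$ and $Z(b)=z$. Then there are a number field $K$ with solvable normal closure and a splitting type $\lambda$ such that:
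\begin{enumerate}[(i)]
\item Every prime $p$ of type $\lambda$ satisfies $p\nmid N$ and $Z(p)=z$.
\item $\delta(K,\lambda;m,a)>0$ and
\[
\frac{m\log d_K}{\delta(K,\lambda;m,a)}\le\exp\big(O(\log^2k)\big)\,\frac{\varphi(Q)}{|\cB|}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $c_k(t)=\sum_{j\in(\Z/k\Z)^\times}e^{2\pi ijt/k}$ be the Ramanujan sum. It is an integer with $|c_k(t)|<k$, and $\sum_{t\bmod k}c_k(t)=0$. For each $i\le J$, form a block of characters containing
\[
k+c_k(t)\ \text{ copies of }\ \chi_i^u\omega^t\qquad\text{for every pair }0\le u,t<k.
\]
Each block has $k^3$ members. Our list $\psi_1,\dots,\psi_R$ consists of the $J$ blocks together with $Jk^3+1$ copies of $\omega$, each character being replaced by the primitive one inducing it.

The list contains $\omega$ and every $\chi_i$, so the least common multiple of the conductors is $N$. Also $R=2Jk^3+1\le17k^6$, whence $\log_2R+3<10\log k$. By \eqref{Admissible}, Theorem \ref{Transfer} applies. Since $\log N\ll k\log k$, it gives a field $K$ with
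\begin{equation}\label{SizeK}
n_K,\ \log d_K\le\exp\big(O(\log^2k)\big).
\end{equation}

Suppose that $\omega(b)=\zeta$ has order $k$, and write $\chi_i(b)=\zeta^x$. The number of members of the $i$-th block which take the value $\zeta^y$ at $b$ is
\[
\sum_{u\bmod k}\big(k+c_k(y-ux)\big)=
\begin{cases}
k^2+k\,c_k(y)&\text{if }x\equiv0\pmod k,\\
k^2&\text{otherwise}.
\end{cases}
\]
Here we used that $jx\not\equiv0\pmod k$ when $(j,k)=1$ and $x\not\equiv0\pmod k$. The order of $\zeta^y$ is $k/(k,y)$, whatever $\zeta$ is. So for such $b$ the profile $\Pi(b)$ depends only on $Z(b)$. It also determines $Z(b)$, since exactly $Jk^2+k\varphi(k)Z(b)$ of its entries equal $1$.

In particular all $b\in\cB$ have the same profile $\Pi$, and we take $\lambda=\lambda_\Pi$. Let $p$ be a prime of type $\lambda$. By Theorem \ref{Transfer}(i), $p\nmid N$ and $\Pi(p)=\Pi$. More than half of the entries of $\Pi$ equal $k$, and more than half of the list consists of copies of $\omega$. Hence $\omega(p)$ has order $k$, and the previous paragraph gives $Z(p)=z$.

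Finally, Theorem \ref{Transfer}(ii) gives $\delta(K,\lambda;m,a)\ge|\cB|/(3n_K^2m\varphi(Q))$. Together with \eqref{SizeK}, this proves (ii).
\end{proof}

\section{Proof of Theorems \ref{Main} and \ref{MainAP}}\label{sec:Proofs}

In each case we choose the $\chi_i$ and a value $z$ which $Z$ takes often, but never at a small prime.

\subsection{Many divisors of $p-1$ (Theorem \ref{Main})}\label{sec:ProofMain}
Fix $0<\epsilon<\min\{1/20,\,1/(6A)\}$, and let $x$ be large in terms of $\epsilon$. Let $\cQ$ be the set of primes in Theorem \ref{Smooth}, so that $\nu\ge x^{1-\epsilon}$. Put $k:=\lcm\{q-1:q\in\cQ\}$. This integer is a product of at most $x^\epsilon$ prime powers, each at most $5x$. Thus
\[
\log x\le\log k\le x^\epsilon\log5x,
\]
and \eqref{Admissible} holds. Take for the $\chi_i$ the $\nu$ characters $\rho_q$. Then
\[
Z(b)=\#\{q\in\cQ:b\equiv1\!\!\pmod q\}.
\]
Set $z:=\lceil x^{3\epsilon}\rceil\le\nu$, and let $\cB$ consist of all reduced classes $b$ modulo $N$ with $b\equiv a\pmod m$ and $Z(b)=z$. Since $\sum_{q\in\cQ}1/(q-1)\ll1$, the Chinese remainder theorem gives
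\[
\frac{|\cB|}{\varphi(Q)}\ge\binom{\nu}{z}(5x)^{-z}\prod_{q\in\cQ}\Big(1-\frac1{q-1}\Big)\gg\Big(\frac{\nu}{5xz}\Big)^z\ge x^{-5\epsilon z}.
\]
Let $K$ and $\lambda$ be given by Proposition \ref{Count}. We have $\delta(K,\lambda)\ge\delta(K,\lambda;m,a)$ and $\log^2k=o(z)$. Part (ii) of the proposition therefore yields
\[
\frac{\log d_K}{\delta(K,\lambda)}\le x^{6\epsilon z}.
\]
On the other hand, let $p$ be any prime of type $\lambda$. By part (i), $p-1$ is divisible by $z$ distinct primes exceeding $2x$. Hence
\[
P(K,\lambda)>x^z>x^{6\epsilon Az}\ge\Big(\frac{\log d_K}{\delta(K,\lambda)}\Big)^A.
\]
Each field has finitely many splitting types, and $P(K,\lambda)\to\infty$ as $x\to\infty$. So infinitely many fields arise. \qed

\subsection{The fractional part of $p/Q$ (Theorem \ref{MainAP})}
Let $k$ be one of the integers in Theorem \ref{APRThm}, and let $\cQ$ be the set of all primes satisfying \eqref{Admissible}. The last two conditions there remove only $O(\log k)$ primes. For $k$ large, it follows that
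\begin{equation}\label{Nu}
\log\nu\gg\log k/\log\log k.
\end{equation}
Let $u_q$ be an inverse of $Q/q$ modulo $q$, and let $\{\cdot\}$ denote the fractional part. For every integer $b$,
\[
\frac bQ\equiv\sum_{q\in\cQ}\Big\{\frac{u_qb}{q}\Big\}\pmod1.
\]
Define
\[
\phi_q(b):=\Big\lfloor8\nu\Big\{\frac{u_qb}q\Big\}\Big\rfloor,\qquad S(b):=\sum_{q\in\cQ}\phi_q(b).
\]
Then $0\le S(b)<8\nu^2$, and $b/Q$ is congruent modulo $1$ to a point of $S(b)/(8\nu)+[0,\tfrac18)$. Writing $\|\cdot\|$ for the distance to the nearest integer, we deduce that
\begin{equation}\label{Close}
S(b)=S(b')\quad\Longrightarrow\quad\|(b-b')/Q\|<\tfrac18.
\end{equation}

For each $q\in\cQ$ and each $y\in(\Z/q\Z)^\times$, choose $t$ with $\rho_q(y)=\omega(a)^t$, and put $\phi_q(y)$ copies of $\rho_q\omega^{-t}$ in the list $\chi_1,\dots,\chi_J$. Then $J\le8\nu^2k\le8k^3$. Every $q\in\cQ$ divides some conductor, because $\phi_q$ does not vanish identically. If $b\equiv a\pmod m$, the character attached to $(q,y)$ equals $1$ at $b$ precisely when $b\equiv y\pmod q$. Therefore
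\[
Z(b)=S(b)\qquad\text{whenever $(b,N)=1$ and }b\equiv a\!\!\pmod m.
\]

By inclusion--exclusion, the interval $[Q/4,3Q/4]$ contains $\varphi(Q)/2+O(2^\nu)\ge\varphi(Q)/3$ integers prime to $Q$. So $S$ takes one value $z$ on at least $\varphi(Q)/(24\nu^2)$ of them. Lift these to classes modulo $N$ which are congruent to $a$ modulo $m$, and call the resulting set $\cB$.

Let $K$ and $\lambda$ be given by Proposition \ref{Count}. By part (ii),
\begin{equation}\label{TBound}
k\le m\le T\le\exp\big(O(\log^2k)\big).
\end{equation}
If $p\equiv a\pmod m$ has type $\lambda$, then $S(p)=z$ by part (i). From \eqref{Close} we obtain $\|p/Q\|>1/8$, and so $p>Q/8\ge e^\nu$. Combining this with \eqref{Nu} and \eqref{TBound}, we conclude that
\[
\log\log P(K,\lambda;m,a)\ge\log\nu\gg\frac{\log k}{\log\log k}\gg\frac{\sqrt{\log T}}{\log\log T}.
\]
Since $T\to\infty$ with $k$, the proof is complete. \qed

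\begin{rem*}
The congruence is essential to this second argument. An element $g$ has the same cycle type as $g^j$ for every $j$ prime to its order. So a splitting type alone cannot distinguish $p$ from such powers of $p$ modulo $Q$, and the condition $p\equiv a\pmod m$ removes that ambiguity. The count in Section \ref{sec:ProofMain} is invariant under these powers, which is why no congruence is needed there.
\end{rem*}

\end{document}
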